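\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\hot}{\hat\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\heading}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\statement}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\pf}{\medskip\noindent{\bf Proof:}\ \ }
\newcommand{\eop}{\nobreak\hfill$\square$\bigskip}
\begin{document}

\begin{center}
{\Large\bf Operator Ideals on Tensor Products of Spaces\\[4pt]
and the Associative Tensor Norms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{quote}
{\bf Abstract}\ \ We prove that the injective norm $\epsilon$ and the projective norm $\pi$ are the only associative tensor norms. More precisely, if the two ways of bracketing a triple $\alpha$-tensor product always give norms that differ by a factor of at most $C$, then $\alpha\le C\epsilon$ or $\pi\le C\alpha$. This is deduced from a theorem about operators. Let $\A$ be a maximal Banach operator ideal, $\beta$ a tensor norm, and $X$ an infinite dimensional $C(K)$-space. Suppose that an operator $T:X\hot_\beta Y\to Z$ belongs to $\A$ exactly when the associated operator $T^\#:X\to\A(Y,Z)$ does. Then either $\A$ contains every operator, or every operator in $\A$ is 1-summing. If the same is assumed for all Banach spaces $X$, then in the second case $\A$ is the ideal of integral operators and $\beta$ is equivalent to $\epsilon$.
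\end{quote}

\noindent{\small A.M.S.\ subject classification: 46B28, 46M05, 47B10, 47L20}

\bigskip\bigskip
\noindent{\bf Introduction}\ \ An operator $T:X\hot_\beta Y\to Z$ on a tensor product of Banach spaces can be read one variable at a time, by putting
$$T^\#x(y)=T(x\otimes y)\qquad(x\in X,\ y\in Y).$$
Given an operator ideal $\A$, one would like to decide whether $T$ is in $\A$ by testing whether $T^\#$ is in $\A(X,\A(Y,Z))$. When this test always gives the right answer, we shall say that the exponential law holds at $X$.

For the injective norm and the 1-summing operators, Swartz [14] proved the law at $X=C(K)$. Montgomery-Smith and Saab [10] extended this to all $\LL_\infty$-spaces, and they showed that the integral operators obey the law at every $X$, provided that $Z$ is replaced by its bidual. They also gave counter-examples: for the 1-summing operators at $X=\ell_2$, and for the $p$-summing operators, $p>1$, at $X=C[0,1]$. Summing operators on such products were studied further in [11] and [13]. The result of [10] on integral operators rests on the associativity of $\epsilon$. That paper ends by noting that $\pi$ is associative too, while the norm $\gamma_2^*$ is not; a second example for $\gamma_2^*$ is credited there to Pisier.

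All of these results concern particular ideals and particular norms. They raise three general questions. Which ideals can obey the law at $C(K)$, if the tensor norm may be chosen freely? Which obey it at every space? And is any tensor norm other than $\epsilon$ and $\pi$ associative?

We first show (Theorem 6) that a maximal ideal obeying the law at an infinite dimensional $C(K)$-space, for any tensor norm whatever, either contains all operators or lies between the integral and the 1-summing operators. Thus the two ideals for which the law is proved in [10] are the two ends of the only nontrivial range in which it can hold.

Our main result (Theorem 7) is that $\epsilon$ and $\pi$ are the only associative tensor norms, both isometrically and up to equivalence. No symmetry, injectivity, projectivity or accessibility is assumed. We know of no earlier classification of this kind. From it we determine all pairs of a maximal ideal and a tensor norm that obey the law at every space (Theorem 8).

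The proof has three steps. If the ideal contains an operator that is not 1-summing, then the law, applied to pointwise multiplication, forces it to contain the inclusion of $L_\infty$ in $L_p$ for some $p>1$. A second application gives the identity of $\ell_1$. A third gives the identity of every finite dimensional space, with a uniform bound. The last step depends on a factorization theorem, which we present first, in Section II.

\heading{I - Definitions and Preliminaries}

The scalar field $\K$ may be real or complex, and all pairings are bilinear. A {\bf contraction} is a linear operator of norm at most 1. The general facts about tensor norms and ideals recalled here go back to Grothendieck [7], and can be found in [4, Sections 12, 15 and 17].

A {\bf tensor norm} $\alpha$ assigns a norm on $E\otimes F$ to each pair of finite dimensional normed spaces, in such a way that $\epsilon\le\alpha\le\pi$, and that $R\otimes S$ is a contraction for $\alpha$ whenever $R$ and $S$ are contractions. For arbitrary Banach spaces $X$ and $Y$, the norm of $u\in X\otimes Y$ is the infimum of its norms in $E\otimes_\alpha F$, taken over the finite dimensional subspaces $E\subset X$ and $F\subset Y$ with $u\in E\otimes F$. The completion is written $X\hot_\alpha Y$. Hence an inequality $\alpha\le C\beta$ between tensor norms need only be checked in finite dimensions. Two tensor norms are {\bf equivalent} if each is at most a constant multiple of the other. The {\bf dual norm} $\alpha'$ is defined in finite dimensions by
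$$E\otimes_{\alpha'}F=(E^*\otimes_\alpha F^*)^*.$$
It is again a tensor norm, $\alpha''=\alpha$, and $\epsilon'=\pi$.

If $T:E\to F$ acts between finite dimensional spaces, then $\alpha(T)$ denotes its norm as an element of $E^*\otimes_\alpha F$. For a general operator $T$, we let $\alpha(T)$ be the supremum of $\alpha(RTS)$ over all contractions $S$ with finite dimensional domain and $R$ with finite dimensional range space. The operators $T:X\to Y$ with $\alpha(T)<\infty$ form a Banach space $\A(X,Y)$, and
$$\|T\|\le\alpha(T),\qquad \alpha(RTS)\le\|R\|\,\alpha(T)\,\|S\|$$
for all operators $R$ and $S$. The classes $\A$ so obtained are exactly the {\bf maximal Banach operator ideals}. Throughout the paper, $\A$ is the ideal that belongs to $\alpha$. The norm $\epsilon$ gives the ideal $\LL$ of all operators, and $\pi$ gives the ideal $\I$ of integral operators, so that always $\I\subset\A\subset\LL$. The $p$-summing operators form a maximal ideal $\Pi_p$, with norm $\pi_p$. Using an Auerbach basis, one sees that $\alpha(T)\le(\dim F)\|T\|$ if $T$ takes its values in a finite dimensional space $F$.

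For a finite dimensional space $E$ we put
$$c_\alpha(E)=\alpha(\id_E).$$
If $T=RS$ factors through $E$, then $\alpha(T)\le c_\alpha(E)\|R\|\,\|S\|$. In particular, $\alpha\le M\epsilon$ if and only if $c_\alpha(E)\le M$ for all $E$. We collect the other properties of these numbers that will be needed.

\statement{Proposition 1} Let $\alpha$ be a tensor norm.
\begin{itemize}
\item[(i)] $c_\alpha(E)$ is the maximum of $|\tr S|$ over all $S:E^*\to E^*$ with $\alpha'(S)\le1$.
\item[(ii)] $c_\alpha(\ell_1^n)\,c_{\alpha'}(\ell_\infty^n)=n$.
\item[(iii)] If $d_1\ge\dots\ge d_n$ are the moduli of the diagonal entries of $V:\ell_\infty^n\to\ell_\infty^n$, then $d_k\,c_\alpha(\ell_\infty^k)\le\alpha(V)$ for $1\le k\le n$.
\item[(iv)] If $c_\alpha(\ell_\infty^n)\ge n/M$ for all $n$, then $\pi_1(T)\le M\alpha(T)$ for all $T\in\A$.
\end{itemize}

\pf Part (i) expresses the duality between $E^*\otimes_\alpha E$ and $E\otimes_{\alpha'}E^*$. Let $V$ be an operator on $\ell_\infty^n$. The average of $UVU^{-1}$ over all signed permutation matrices $U$ is $n^{-1}(\tr V)\id$. Therefore
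\begin{equation*}
|\tr V|\;c_\alpha(\ell_\infty^n)\le n\,\alpha(V),\tag{$*$}
\end{equation*}
with equality if $V$ is a multiple of the identity. Applying this to $\alpha'$ and using (i) gives (ii). For (iii), compress $V$ to the $k$ coordinates that carry $d_1,\dots,d_k$, multiply by a diagonal isometry so that the diagonal becomes nonnegative, and apply $(*)$ in dimension $k$.

For (iv), let $T\in\A(X,Y)$, and let $x_1,\dots,x_n\in X$ satisfy $\sum_i|x^*(x_i)|\le\|x^*\|$ for all $x^*\in X^*$. Then $Se_i=x_i$ defines a contraction $S:\ell_\infty^n\to X$. Norming functionals for the vectors $Tx_i$ give a contraction $R:Y\to\ell_\infty^n$ with $\tr(RTS)=\sum_i\|Tx_i\|$. By $(*)$, this sum is at most $M\alpha(T)$.
\eop

Let $\beta$ be a second tensor norm. We say that $(\A,\beta)$ obeys the {\bf exponential law at} $X$ if, for every Banach space $Y$, every reflexive space $Z$, and every bounded operator $T:X\hot_\beta Y\to Z$,
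$$T\in\A(X\hot_\beta Y,Z)\quad\Longleftrightarrow\quad T^\#\in\A\big(X,\A(Y,Z)\big).$$
The right hand side includes the requirement that $T^\#$ take its values in $\A(Y,Z)$, and $\alpha(T^\#)$ will always refer to $T^\#$ as an operator into that space. Taking $Z$ reflexive avoids the passage to the bidual mentioned above. It only weakens the hypotheses of our theorems.

A family of finite dimensional spaces is {\bf uniformly complemented} in $X$ if there is a $\lambda$ such that, for each member $E$, we can write $\id_E=PJ$ with $J:E\to X$, $P:X\to E$ and $\|P\|\,\|J\|\le\lambda$. If $X$ contains the spaces $\ell_\infty^n$ uniformly, then they are uniformly complemented in $X$, by the Hahn--Banach theorem. Following Johnson [9], we also fix a sequence of finite dimensional spaces such that every finite dimensional space is 2-isomorphic to one of them, and we let $W$ be their $\ell_2$-sum. Then $W$ is reflexive, and the family of all finite dimensional spaces is uniformly complemented in $W$.

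\statement{Proposition 2} Suppose that $(\A,\beta)$ obeys the exponential law at $X$, and let $\mathcal F$ be a family of finite dimensional spaces that is uniformly complemented in $X$. Then there is a constant $C\ge1$ such that, for all $E\in\mathcal F$, all finite dimensional $Y$ and $Z$, and all $T:E\otimes_\beta Y\to Z$,
\begin{align}
\alpha(T^\#)&\le C\,\alpha(T),\\
\alpha(T)&\le C\max\{\alpha(T^\#),\|T\|\}.
\end{align}

\pf The bounded operators $T:X\hot_\beta W\to W$ with $T^\#\in\A(X,\A(W,W))$ form a Banach space under the norm $\max\{\alpha(T^\#),\|T\|\}$. By hypothesis, it has the same elements as $\A(X\hot_\beta W,W)$. Both spaces embed continuously in $\LL(X\hot_\beta W,W)$, so their norms are equivalent by the closed graph theorem.

Now let $T:E\otimes_\beta Y\to Z$ be given. Factor the identities of $E$, $Y$ and $Z$ as $P_iJ_i$ $(i=1,2,3)$ through $X$, $W$ and $W$ respectively, with uniformly bounded factors. Put $\widetilde T=J_3T(P_1\otimes P_2)$, so that $T=P_3\widetilde T(J_1\otimes J_2)$. Then
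$$\widetilde T^\#x=J_3\,(T^\#P_1x)\,P_2,\qquad T^\#e=P_3\,(\widetilde T^\#J_1e)\,J_2 .$$
Hence each of $\|T\|$, $\alpha(T)$ and $\alpha(T^\#)$ is comparable with the same quantity for $\widetilde T$, with constants independent of $E$, $Y$, $Z$ and $T$. The result follows.
\eop

\heading{II - A Factorization through Vector-Valued Functions}

We write $L_p^N$ for $\K^N$ with the $L_p$-norm of the uniform probability on $N$ points, and
$$\langle f,g\rangle=\frac1N\sum_tf(t)g(t).$$
Thus $L_\infty^N=\ell_\infty^N$, and $L_\infty^N\otimes_\epsilon Y$ is the space of $Y$-valued functions on $N$ points with the supremum norm.

In this section we show that the identity of a finite dimensional space factors through an operator $T$ on such a space, in such a way that every $T^\#f$ almost factors through $\ell_1$. The reason is that the tensor $\sum_te_t\otimes e_t$ can be expanded in any one of many nearly unbiased orthonormal bases, while the large coefficients of a function in one of these bases are almost invisible in the others. Both facts are familiar in other settings, the first from the locking of correlations in quantum information [5], and the second from uncertainty principles for pairs of bases [6]. We attach one basis to each vertex of the unit ball.

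\statement{Theorem 3} Let $1<p\le2$ and $\eta>0$. Let $E$ be a finite dimensional space whose unit ball is the absolutely convex hull of unit vectors $x_1,\dots,x_m$, and let $Q:\ell_1^m\to E$ be the contraction with $Qe_i=x_i$. Then there are an integer $N$, a finite dimensional space $Y$, and contractions
$$S:E\longrightarrow L_\infty^N\otimes_\pi Y,\qquad T:L_\infty^N\otimes_\epsilon Y\longrightarrow E,$$
with the following properties:
\begin{itemize}
\item[(i)] $TS=\id_E$;
\item[(ii)] whenever $\|f\|_{L_p^N}\le1$, there is an operator $U:Y\to\ell_1^m$ such that $\|U\|\le1+\eta$ and $\|T^\#f-QU\|\le2\eta$.
\end{itemize}

\pf Let $\frac1p+\frac1q=1$, and put $\mu=\eta^q/m$. First we choose the bases. Let $N$ be a power of 2, and let $w_1,\dots,w_N$ be the Walsh functions on $N$ points. Take independent uniformly distributed $\theta_1,\dots,\theta_m\in\{-1,1\}^N$, and set
$$h_{ik}=\theta_iw_k\qquad(1\le i\le m,\ 1\le k\le N).$$
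For fixed $i$, these functions form an orthonormal basis of $L_2^N$, and
\begin{equation}
\frac1N\sum_kh_{ik}\otimes h_{ik}=\sum_te_t\otimes e_t .
\end{equation}
If $i\ne j$, then $\langle h_{ik},h_{jl}\rangle$ is the average of $N$ independent symmetric signs. By Hoeffding's inequality, its modulus exceeds $\mu$ with probability at most $2e^{-N\mu^2/2}$. Take $N$ so large that $2m^2N^2e^{-N\mu^2/2}<1$. Then the $\theta_i$ can be fixed so that
\begin{equation}
|\langle h_{ik},h_{jl}\rangle|\le\mu\qquad\text{for all $k,l$ and all $i\ne j$}.
\end{equation}

Next we define $Y$. As a vector space it is $\K^N\otimes E$, the space of $E$-valued functions on $N$ points. It is spanned by the elements
$$y_{ik}=h_{ik}\otimes x_i,$$
and we take their absolutely convex hull as its unit ball. So the norm of an operator on $Y$ is the largest norm of its values at the $y_{ik}$. Since $y_{ik}(t)=\pm x_i$, we have $\|y(t)\|_E\le\|y\|_Y$ for every $y\in Y$ and every $t$.

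Define
$$Sx=\sum_te_t\otimes(e_t\otimes x),\qquad T(f\otimes y)=\frac1N\sum_tf(t)y(t).$$
Clearly $TS=\id_E$. For a $Y$-valued function $F$ we have $TF=\frac1N\sum_tF(t)(t)$, so $T$ is a contraction for the injective norm. By (3),
$$Sx_i=\frac1N\sum_kh_{ik}\otimes y_{ik},$$
which has projective norm at most 1. As this holds for each $i$, the operator $S$ is a contraction.

It remains to prove (ii). Let $\|f\|_{L_p^N}\le1$, and put $a_{ik}=\langle f,h_{ik}\rangle$. Then
$$T^\#f(y_{ik})=a_{ik}x_i .$$
The Hausdorff--Young inequality, applied to $\theta_if$, gives $\sum_k|a_{ik}|^q\le1$ for each $i$. Let $b_{ik}=a_{ik}$ if $|a_{ik}|>\eta$, and $b_{ik}=0$ otherwise. Then $\sum_k|b_{ik}|\le\eta^{1-q}$. Put $f_j=\sum_lb_{jl}h_{jl}$. By orthonormality and (4),
$$\langle f_i,h_{ik}\rangle=b_{ik},\qquad|\langle f_j,h_{ik}\rangle|\le\eta^{1-q}\mu=\frac\eta m\quad(j\ne i).$$
Choose $x_j^*\in E^*$ with $\|x_j^*\|=x_j^*(x_j)=1$, and define $U:Y\to\ell_1^m$ by
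$$U(g\otimes x)=\big(\langle f_j,g\rangle\,x_j^*(x)\big)_{j=1}^m .$$
The preceding estimates show that
$$\|Uy_{ik}-b_{ik}e_i\|_{\ell_1^m}\le\eta .$$
Since $|b_{ik}|\le1$, it follows that $\|U\|\le1+\eta$. Moreover
$$\|T^\#f(y_{ik})-QUy_{ik}\|\le|a_{ik}-b_{ik}|+\eta\le2\eta$$
for all $i$ and $k$, as required.
\eop

\heading{III - The Exponential Law at $C(K)$}

In the next two results we assume that (1) and (2) hold, with one constant $C\ge1$, for all the spaces $E=\ell_\infty^n$ and all finite dimensional $Y$ and $Z$. We write
$$\psi(n)=c_\alpha(\ell_\infty^n),$$
which is a nondecreasing function with $\psi(1)=1$. We let $J_{p,N}:L_\infty^N\to L_p^N$ be the formal identity.

The first step turns a single inequality $\psi(n)<n/C^2$ into a gain of a power. That part of the argument is of a well known kind; compare [12].

\statement{Proposition 4} Either $\psi(n)\ge n/C^2$ for all $n$, or there is a $p$ with $1<p\le2$ such that $\sup_N\alpha(J_{p,N})<\infty$.

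\pf We begin by showing that, for all $n$ and $m$,
\begin{equation}
\psi(nm)\le C\sqrt{n\psi(n)}\;\psi(m).
\end{equation}
Put $b=c_{\beta'}(\ell_\infty^n)$ and $d=c_\beta(\ell_1^n)$, so that $bd=n$ by Proposition 1(ii). Note that $b$ is the norm of the functional $a\otimes y\mapsto\sum_ia_iy_i$ on $\ell_\infty^n\otimes_\beta\ell_1^n$, and that $d$ is the norm of $\sum_ie_i\otimes e_i$ in the same space.

Regard $\ell_\infty^{nm}$ as a space of $n\times m$ matrices, and consider
$$T:\ell_\infty^{nm}\otimes_\beta\ell_1^n\longrightarrow\ell_\infty^m,\qquad T(a\otimes y)=\Big(\sum_ia_{ij}y_i\Big)_{j=1}^m .$$
Each coordinate of $T$ has norm at most $b$, and so $\alpha(T)\le b\,\psi(m)$. If we follow $T^\#$ by the contraction $\A(\ell_1^n,\ell_\infty^m)\to\LL(\ell_1^n,\ell_\infty^m)=\ell_\infty^{nm}$, we obtain the identity of $\ell_\infty^{nm}$. Hence (1) gives
$$\psi(nm)\le C\,b\,\psi(m).$$

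Consider next the formal identity $T:\ell_\infty^n\otimes_\beta\ell_\infty^m\to\ell_\infty^{nm}$, which is a contraction. We have $\alpha(T^\#a)\le\psi(m)\|a\|$ for each $a\in\ell_\infty^n$, and so $\alpha(T^\#)\le\psi(n)\psi(m)$. By (2), $\alpha(T)\le C\psi(n)\psi(m)$. Also $\|T^{-1}\|\le d$. Indeed, a tensor $\sum_ie_i\otimes y_i$ with $\max_i\|y_i\|\le1$ is the image of $\sum_ie_i\otimes e_i$ under a contraction $\ell_1^n\to\ell_\infty^m$ in the second factor. Therefore
$$\psi(nm)\le C\,d\,\psi(n)\psi(m).$$
The geometric mean of the last two displayed estimates is (5).

Now suppose that $\psi(n)<n/C^2$ for some $n$, and fix this $n$. Then $n\ge2$, and $C\sqrt{n\psi(n)}=n^\theta$ with $\frac12\le\theta<1$. Given $1\le k\le N$, let $j\ge0$ be the least integer with $kn^j\ge N$. Then $n^j\le nN/k$, and iterating (5) gives
\begin{equation}
\psi(N)\le\psi(kn^j)\le n^{j\theta}\psi(k)\le n\Big(\frac Nk\Big)^\theta\psi(k).
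\end{equation}
Choose $1<p<1/\theta$, and let
$$\Delta:\A(\ell_\infty^N,\ell_\infty^N)\longrightarrow L_p^N$$
send a matrix to its diagonal. By Proposition 1(iii) and (6), the $k$-th largest diagonal entry of $V$ has modulus at most $n(N/k)^\theta\alpha(V)/\psi(N)$. Since
$$\frac1N\sum_{k=1}^N\Big(\frac Nk\Big)^{\theta p}\le\int_0^1s^{-\theta p}\,ds=\frac1{1-\theta p},$$
we see that $\|\Delta\|\le n(1-\theta p)^{-1/p}/\psi(N)$.

Finally, let $T:\ell_\infty^N\otimes_\beta\ell_\infty^N\to\ell_\infty^N$ be pointwise multiplication. It is a contraction, so $\alpha(T)\le\psi(N)$, and (1) gives $\alpha(T^\#)\le C\psi(N)$. Now $T^\#a$ is the diagonal matrix with entries $a$, so that $\Delta T^\#=J_{p,N}$. Consequently
$$\alpha(J_{p,N})\le\|\Delta\|\,\alpha(T^\#)\le Cn(1-\theta p)^{-1/p},$$
and the right hand side does not depend on $N$.
\eop

We now show that the second alternative leaves no room for a proper ideal. The first operator in the proof is a variant of the Fourier coefficient operator of [10, Theorem 10], with Rademacher functions in place of the trigonometric system.

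\statement{Proposition 5} If $1<p\le2$ and $K=\sup_N\alpha(J_{p,N})<\infty$, then $\alpha$ is equivalent to $\epsilon$.

\pf We shall use the following observation twice. Let $E$ and $Y$ be finite dimensional, and let
$$S:E\to L_\infty^N\otimes_\pi Y,\qquad T:L_\infty^N\otimes_\epsilon Y\to E$$
be contractions with $TS=\id_E$. Suppose that $M\ge1$, and that $\alpha(T^\#f)\le M\|f\|_{L_p^N}$ for all $f$. Then
\begin{equation}
c_\alpha(E)\le CKM .
\end{equation}
Indeed, $S$ and $T$ remain contractions when $L_\infty^N\otimes Y$ is given the norm $\beta$. The operator $T^\#$ is $J_{p,N}$ followed by an operator of norm at most $M$, so $\alpha(T^\#)\le KM$. As $KM\ge1$, inequality (2) gives $\alpha(T)\le CKM$, and (7) follows.

First take $E=Y=\ell_1^n$ and $N=2^n$, and let $r_1,\dots,r_n$ be the Rademacher functions on $N$ points. Define
$$Se_k=r_k\otimes e_k,\qquad T(f\otimes y)=\big(\langle f,r_k\rangle\,y_k\big)_{k=1}^n .$$
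Then $S$ is a contraction into the projective product, and $TS=\id$. If $F=(F_k)$ is an $\ell_1^n$-valued function, then
$$\|TF\|=\sum_k|\langle F_k,r_k\rangle|\le\frac1N\sum_t\|F(t)\|_{\ell_1^n},$$
so $T$ is a contraction on the injective product. By the dual form of Khintchine's inequality, the operator $P:L_p^N\to\ell_2^n$, $Pf=(\langle f,r_k\rangle)_k$, has norm at most a constant $B\ge1$ that depends only on $p$. The operator $T^\#f$ is the composition
$$\ell_1^n\xrightarrow{\ R\ }L_\infty^N\xrightarrow{\ J_{p,N}\ }L_p^N\xrightarrow{\ P\ }\ell_2^n\xrightarrow{\ D\ }\ell_1^n,$$
where $Re_k=r_k$, and $D$ is the diagonal operator with entries $Pf$. Here $\|R\|=1$ and $\|D\|\le B\|f\|_{L_p^N}$. Thus $\alpha(T^\#f)\le KB^2\|f\|_{L_p^N}$, and (7) yields
$$c_\alpha(\ell_1^n)\le M_1:=CK^2B^2\qquad\text{for all }n.$$

Next let $E$ be a space whose unit ball is the absolutely convex hull of finitely many unit vectors. Apply Theorem 3 with $\eta=1/\dim E$. If $\|f\|_{L_p^N}\le1$, then
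$$\alpha(T^\#f)\le\alpha(QU)+(\dim E)\,\|T^\#f-QU\|\le2M_1+2 .$$
By (7), $c_\alpha(E)\le CK(2M_1+2)$. Every finite dimensional space is 2-isomorphic to a space of this kind, as one sees by taking a sufficiently fine net in its unit sphere. So the numbers $c_\alpha(E)$ are bounded, and $\alpha$ is equivalent to $\epsilon$.
\eop

\statement{Theorem 6} Let $X$ be a Banach space that contains the spaces $\ell_\infty^n$ uniformly, for example an infinite dimensional $C(K)$-space or $\LL_\infty$-space. Let $\A$ be a maximal Banach operator ideal, and let $\beta$ be any tensor norm. If $(\A,\beta)$ obeys the exponential law at $X$, then
$$\A=\LL\qquad\text{or}\qquad\I\subset\A\subset\Pi_1 .$$
In the second case, there is a constant $M$ with $\pi_1(T)\le M\alpha(T)$ for all $T\in\A$.

\pf By Proposition 2, inequalities (1) and (2) hold for the spaces $E=\ell_\infty^n$, so Proposition 4 applies. Under its first alternative, Proposition 1(iv) gives $\pi_1(T)\le C^2\alpha(T)$ for all $T\in\A$. Under its second, $\alpha$ is equivalent to $\epsilon$ by Proposition 5, and so $\A=\LL$.
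\eop

For instance, there is no tensor norm for which the law holds at $C[0,1]$ for the $p$-summing operators with $1<p<\infty$. The same is true of the $p$-integral and the $(p,q)$-summing operators with $1<p<\infty$, and of the operators that factor through a Hilbert space. On the other hand, $(\I,\epsilon)$ and $(\Pi_1,\epsilon)$ obey the law at every $\LL_\infty$-space [10, Theorems 3 and 5]. So neither end of the range in Theorem 6 can be moved.

\heading{IV - Associative Tensor Norms}

For $t\in X\otimes Y\otimes Z$, let $\alpha_l(t)$ and $\alpha_r(t)$ be the norms of $t$ in
$$(X\otimes_\alpha Y)\otimes_\alpha Z\qquad\text{and}\qquad X\otimes_\alpha(Y\otimes_\alpha Z)$$
respectively. Given $C\ge1$, we call $\alpha$ {\bf $C$-associative} if
$$C^{-1}\alpha_r\le\alpha_l\le C\alpha_r$$
whenever $X$, $Y$ and $Z$ are finite dimensional. The norms $(\alpha')_l$ and $(\alpha')_r$ are dual to $\alpha_l$ and $\alpha_r$. Hence $\alpha'$ is $C$-associative if $\alpha$ is.

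The connection with the previous section is as follows. For finite dimensional spaces, an element $t\in X^*\otimes Y^*\otimes Z$ is the same thing as an operator $T:X\otimes Y\to Z$, and
\begin{equation}
\alpha_l(t)=\alpha\big(T:X\otimes_{\alpha'}Y\to Z\big),\qquad\alpha_r(t)=\alpha(T^\#).
\end{equation}

\statement{Theorem 7} If a tensor norm $\alpha$ is $C$-associative, then
$$\alpha\le C\epsilon\qquad\text{or}\qquad\pi\le C\alpha .$$
Consequently, the identity of $X\otimes Y\otimes Z$ extends to an isomorphism
$$(X\hot_\alpha Y)\hot_\alpha Z\;\simeq\;X\hot_\alpha(Y\hot_\alpha Z)$$
for all Banach spaces $X$, $Y$ and $Z$ if and only if $\alpha$ is equivalent to $\epsilon$ or to $\pi$. It extends to an isometry for all $X$, $Y$ and $Z$ if and only if $\alpha=\epsilon$ or $\alpha=\pi$.

\pf By (8), inequalities (1) and (2) hold with $\beta=\alpha'$. They also hold with the roles of $\alpha$ and $\alpha'$ exchanged. Suppose that neither $\alpha$ nor $\alpha'$ is equivalent to $\epsilon$. Then Propositions 4 and 5 show that
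$$c_\alpha(\ell_\infty^n)\ge n/C^2\qquad\text{and}\qquad c_{\alpha'}(\ell_\infty^n)\ge n/C^2$$
for all $n$. By Proposition 1(ii), the second inequality says that $c_\alpha(\ell_1^n)\le C^2$. By Proposition 1(iv), the first then gives $\pi_1(\id_{\ell_1^n})\le C^4$ for all $n$. This is impossible. For if $n$ is a power of 2, then the Walsh functions satisfy
$$\sum_k\|w_k\|_{\ell_1^n}=n^2,\qquad\Big\|\sum_ka_kw_k\Big\|_{\ell_1^n}\le n^{3/2}\max_k|a_k|,$$
so that $\pi_1(\id_{\ell_1^n})\ge\sqrt n$.

Thus one of $\alpha$ and $\alpha'$ is equivalent to $\epsilon$. The inequality $\alpha'\le C\epsilon$ is dual to $\pi\le C\alpha$. So, exchanging $\alpha$ and $\alpha'$ if necessary, it is enough to show that if
$$M=\sup_Ec_\alpha(E)$$
is finite, then $M\le C$. We do this by a tensor power argument, of the type used in the study of tensor stable ideals (see [3] and [8]).

Fix a finite dimensional $E$, and put $F=E^*$ and $G=F\otimes_\pi F=(E\otimes_\epsilon E)^*$. By Proposition 1(i), there is an operator $S:F\to F$ with $\alpha'(S)\le1$ and $|\tr S|=c_\alpha(E)$. Let $\A'$ be the ideal that belongs to $\alpha'$, and define
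$$\Phi:F\longrightarrow\A'(F,G),\qquad\Phi(y)(z)=y\otimes Sz .$$
Each $\Phi(y)$ is $S$ followed by an operator of norm $\|y\|$, so $\Phi$ is a contraction. Since $(S\otimes S)^\#=\Phi S$, we obtain $\alpha'((S\otimes S)^\#)\le1$. By (8) and the $C$-associativity of $\alpha'$,
$$\alpha'\big(S\otimes S:F\otimes_\alpha F\to G\big)\le C .$$
The formal identity $G\to F\otimes_\alpha F$ is a contraction, so the same bound holds for $S\otimes S$ as an operator on $G$. Using Proposition 1(i) again,
$$c_\alpha(E)^2=|\tr(S\otimes S)|\le C\,c_\alpha(E\otimes_\epsilon E)\le CM .$$
Taking the supremum over $E$ gives $M\le C$. This proves the first assertion.

The norms $\epsilon$ and $\pi$ are isometrically associative, so any tensor norm equivalent to one of them is associative up to isomorphism. Conversely, suppose that the two bracketings give equivalent norms when $X=Y=Z=W$. The finite dimensional spaces are uniformly complemented in $W$, and hence $\alpha$ is $C$-associative for some $C$. The first assertion then applies. The isometric statement is the case $C=1$.
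\eop

The exponential law concerns only those $T$ that are already bounded, and it allows any $\beta$. So it does not by itself say that $\alpha$ is associative. We finish by showing that, for a proper ideal, associativity does follow once the law holds at every space.

\statement{Theorem 8} Let $\A$ be a maximal Banach operator ideal, and let $\beta$ be a tensor norm. Then $(\A,\beta)$ obeys the exponential law at every Banach space if and only if either $\A=\LL$, or $\A=\I$ and $\beta$ is equivalent to $\epsilon$.

\pf The law is trivial for $\LL$, and for $(\I,\epsilon)$ it is [10, Theorem 2]. Conversely, suppose that the law holds at every space, and that $\A\ne\LL$. By Proposition 2, applied to $W$, inequalities (1) and (2) hold for all finite dimensional $E$, $Y$ and $Z$. By Theorem 6, there is an $M$ with $\pi_1(T)\le M\alpha(T)$ for all $T\in\A$.

We claim that $\beta'$ is equivalent to $\alpha$. Let $\phi\in E^*\otimes Y^*$ be nonzero. If we regard $\phi$ as an operator $T:E\otimes_\beta Y\to\K$, then $\alpha(T)=\beta'(\phi)$, while $\alpha(T^\#)$ is the norm $\alpha(\phi)$ of $\phi$ in $E^*\otimes_\alpha Y^*$. So (1) gives $\alpha(\phi)\le C\beta'(\phi)$. For the reverse inequality, define
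$$T_n:E\otimes_\beta\ell_\infty^n(Y)\longrightarrow\ell_\infty^n,\qquad T_n\big(x\otimes(y_i)\big)=\big(\phi(x\otimes y_i)\big)_{i=1}^n .$$
Looking at one coordinate at a time, we see that
$$\|T_n\|\le\beta'(\phi),\qquad\alpha(T_n^\#)\le n\,\alpha(\phi).$$
Choose $u\in E\otimes Y$ with $\beta(u)=1$ and $\phi(u)=\beta'(\phi)$. Let $u_i=(\id\otimes\iota_i)u$, where $\iota_i:Y\to\ell_\infty^n(Y)$ is the $i$-th coordinate embedding. The operator $\sum_ia_i\iota_i$ has norm $\max_i|a_i|$, and so $\beta(\sum_ia_iu_i)\le\max_i|a_i|$. Since $\|T_nu_i\|=\beta'(\phi)$ for each $i$, it follows from (2) that
$$n\,\beta'(\phi)\le\pi_1(T_n)\le M\alpha(T_n)\le MC\max\{n\,\alpha(\phi),\,\beta'(\phi)\}.$$
Taking $n>MC$, we conclude that $\beta'(\phi)\le MC\alpha(\phi)$. This proves the claim.

Now let $T:E\otimes_\beta Y\to Z$ act between finite dimensional spaces. For $z^*$ in the unit ball of $Z^*$, the functional $\phi=z^*T$ satisfies $\alpha(\phi)\le\alpha(T^\#)$. Hence $\|T\|\le MC\alpha(T^\#)$, and so (1) and (2) show that $\alpha(T)$ and $\alpha(T^\#)$ are uniformly comparable. As $\beta$ is equivalent to $\alpha'$, it follows from (8) that $\alpha$ is $C'$-associative for some $C'$. By Theorem 7, and because $\A\ne\LL$, the norm $\alpha$ is equivalent to $\pi$. Thus $\A=\I$, and $\beta$ is equivalent to $\pi'=\epsilon$.
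\eop

\heading{Discussions and concluding remarks}

\statement{Remark 9} One of the two inequalities that define associativity is not enough for Theorem 7. Let $\A=\Pi_p$, so that $(X\otimes_{\alpha'}Y)^*=\Pi_p(X,Y^*)$ in finite dimensions. Suppose that $(x_i)$ has weak $\ell_p$-norm at most 1, and that the same is true of $(y_{ij})_j$ for each $i$. Then, as in the proof of [10, Theorem 6],
$$\sum_{i,j}|\xi(x_i)(y_{ij})|^p\le\sum_i\|\xi(x_i)\|^p\le\pi_p(\xi)^p\qquad(\xi\in\Pi_p(X,Y^*)).$$
It follows that $\pi_p(T^\#)\le\pi_p(T)$ for every $T:X\otimes_{\alpha'}Y\to Z$, that is, $\alpha_r\le\alpha_l$.

If $\alpha$ is symmetric, however, then reversing the order of the three factors exchanges $\alpha_l$ and $\alpha_r$, and each inequality implies the other. So for a symmetric tensor norm that is equivalent to neither $\epsilon$ nor $\pi$, such as $\gamma_2$ or $\gamma_2^*$, neither bracketing dominates the other.

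\statement{Remark 10} The first paragraph of the proof of Theorem 7 uses only those triples whose first space is $\ell_1^n$ or $\ell_\infty^n$. Hence $\alpha$ is equivalent to $\epsilon$ or $\pi$ as soon as the two bracketings give equivalent norms on $\ell_1\otimes W\otimes W$ and on $c_0\otimes W\otimes W$.

\statement{Remark 11} Theorem 7 may be compared with Bohnenblust's theorem [2], according to which an associative rule for norming direct sums must be one of the $\ell_p$-sums. For tensor products, only two extreme rules survive. This is a special feature of Banach spaces. For operator spaces, the Haagerup tensor product is associative, and is different from both the minimal and the projective tensor product (see [1]).

\bigskip\bigskip
\centerline{\bf Bibliography}

\begin{itemize}
\item[{[1]}] D.P. Blecher and V.I. Paulsen, {\it Tensor products of operator spaces}, J. Funct. Anal. {\bf 99} (1991), 262--292.
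\item[{[2]}] F. Bohnenblust, {\it An axiomatic characterization of $L_p$-spaces}, Duke Math. J. {\bf 6} (1940), 627--640.
\item[{[3]}] B. Carl, A. Defant and M.S. Ramanujan, {\it On tensor stable operator ideals}, Michigan Math. J. {\bf 36} (1989), 63--75.
\item[{[4]}] A. Defant and K. Floret, {\bf Tensor Norms and Operator Ideals}, North-Holland Math. Studies {\bf 176}, Amsterdam (1993).
\item[{[5]}] D.P. DiVincenzo, M. Horodecki, D.W. Leung, J.A. Smolin and B.M. Terhal, {\it Locking classical correlations in quantum states}, Phys. Rev. Lett. {\bf 92} (2004), 067902.
\item[{[6]}] D.L. Donoho and X. Huo, {\it Uncertainty principles and ideal atomic decomposition}, IEEE Trans. Inform. Theory {\bf 47} (2001), 2845--2862.
\item[{[7]}] A. Grothendieck, {\it R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques}, Bol. Soc. Mat. S\~ao Paulo {\bf 8} (1953), 1--79.
\item[{[8]}] J.R. Holub, {\it Tensor product mappings}, Math. Ann. {\bf 188} (1970), 1--12.
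\item[{[9]}] W.B. Johnson, {\it Factoring compact operators}, Israel J. Math. {\bf 9} (1971), 337--345.
\item[{[10]}] S. Montgomery-Smith and P. Saab, {\it $p$-Summing operators on injective tensor products of spaces}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 120} (1992), 283--296.
\item[{[11]}] D. P\'erez-Garc\'{\i}a and I. Villanueva, {\it Multiple summing operators on $C(K)$ spaces}, Ark. Mat. {\bf 42} (2004), 153--171.
\item[{[12]}] G. Pisier, {\it Sur les espaces de Banach qui ne contiennent pas uniform\'ement de $\ell^1_n$}, C. R. Acad. Sci. Paris S\'er. A {\bf 277} (1973), 991--994.
\item[{[13]}] D. Popa, {\it 2-absolutely summing operators on the space $C(T,X)$}, J. Math. Anal. Appl. {\bf 239} (1999), 1--6.
\item[{[14]}] C. Swartz, {\it Absolutely summing and dominated operators on spaces of vector-valued continuous functions}, Trans. Amer. Math. Soc. {\bf 179} (1973), 123--131.
\end{itemize}

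\end{document}
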